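\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PC}{\mathbb{P}_{\mathcal{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Density bounds for restricted-digit shifted primes]{Density bounds in S\'ark\"ozy's theorem for shifted primes with restricted digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

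\begin{abstract}
We bound the density of a set $A\subset\{1,\dots,X\}$ having no difference $p-1$, where $p$ is a prime with restricted digits in a large base $b$. If the digit set satisfies a mild symmetry condition, we obtain a power saving when the digit $b-1$ is allowed, and show that the largest density is $\exp(-\Theta(\sqrt{\log X}))$ when it is not. The same bounds hold for the van der Corput constant. For every digit set in Burgin's qualitative theorem, we prove that
\begin{align*}
|A|\ll X\exp\big(-c\sqrt{\log X}/(\log\log X)^5\big).
\end{align*}
The proofs use the recent zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\keywords{Restricted-digit primes, van der Corput sets, intersective sets, S\'ark\"ozy's theorem.}

\maketitle
\tableofcontents

\section{Introduction}

Fix a base $b$ and a set of digits $\cA\subset\{0,\dots,b-1\}$. Let $\cC$ be the set of nonnegative integers whose base $b$ digits all lie in $\cA$, and let $\PC$ be the set of primes in $\cC$. This paper concerns the quantity
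\begin{align*}
\delta(X):=\max\Big\{\frac{|A|}{X}:A\subset\{1,\dots,X\},\ (A-A)\cap(\PC-1)=\varnothing\Big\}.
\end{align*}

When every digit is allowed, S\'ark\"ozy \cite{Sar} proved that $\delta(X)\to0$. His bound was improved by Lucier \cite{Luc}, Ruzsa and Sanders \cite{RS}, and Wang \cite{Wang}. Green \cite{Green} then obtained a power saving, through a quantitative form of the van der Corput property of Kamae and Mend\`es France \cite{KMF}. Primes with restricted digits were counted by Maynard \cite{May19,May22}, and their additive properties have been studied by Leng and Sawhney \cite{LS} and by Huang \cite{Huang}. Burgin, Fragkos, Lacey, Mena, and Reguera \cite{BFLMR} considered differences in $\cC$ itself. They obtained a logarithmic saving in general, and a power saving for certain sets of signed digits.

The closest earlier result is due to Burgin \cite{Bur}. Under the conditions recalled below, he proved that $\PC-1$ is a van der Corput set, so that $\delta(X)\to0$. His argument gives no rate, and we know of none in the literature. It is natural to hope that Green's power saving persists. We show that the answer depends on the digit $b-1$, and we determine the order of magnitude of $\log(1/\delta(X))$ for a wide class of digit sets.

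\subsection{Standing conditions on $\cC$}
Fix $\epsilon>0$, and let $b$ be sufficiently large in terms of $\epsilon$. We assume throughout that
\begin{enumerate}
\item[(1)] $\{0,1\}\subset\cA$;
\item[(2)] $\cA$ contains an interval $I$ of at least $b^{4/5+\epsilon}$ digits.
\end{enumerate}
Condition (1) is necessary for $\delta(X)\to0$. In \cite{Bur} it is assumed that $\cA$ is a union of $k$ intervals with $|\cA|\geq kb^{4/5+\epsilon}$, which implies (2). We may take $\epsilon\leq1/10$. Our first theorem also uses the following condition.
\begin{enumerate}
\item[(S)] There is some $1\leq g\leq b-1$ with $\{g-1,g,b-1-g,b-g\}\subset\cA$.
\end{enumerate}
This holds, with $g=1$, if $b-2$ and $b-1$ are allowed. It also holds whenever fewer than $(b-1)/4$ digits are forbidden, since each forbidden digit rules out at most four values of $g$.

\subsection{The main results}
Let $\gamma(X)$ be the supremum of $\sigma(\{0\})$ over even probability measures $\sigma$ on $\T$ with $\wh\sigma(p-1)=0$ for all $p\in\PC$, $p\leq X$. This is the van der Corput constant of $\PC-1$; see \cite[Chapter 2]{Mon} for the dual description by cosine polynomials. One has $\delta(X)\leq2\gamma(X)$ (Lemma \ref{lem:deltagamma}).

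\begin{theorem}\label{thm:sharp}
Assume the standing conditions and \textup{(S)}. There are constants $c,C>0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $b-1\in\cA$, then $\delta(X)\ll\gamma(X)\ll X^{-c}$.
\item[(ii)] If $b-1\notin\cA$, then
\begin{align*}
\exp(-C\sqrt{\log X})\ll\delta(X)\ll\gamma(X)\ll\exp(-c\sqrt{\log X}).
\end{align*}
\end{enumerate}
\end{theorem}

For example, consider the primes missing a single digit $a\geq2$. Then $\log(1/\delta(X))$ has order $\log X$ if $a\neq b-1$, and order $\sqrt{\log X}$ if $a=b-1$. Our second theorem needs no symmetry, and so covers every digit set in \cite{Bur}.

\begin{theorem}\label{thm:general}
Assume the standing conditions. There are constants $c,C>0$ such that, for $X\geq20$,
\begin{align*}
\delta(X)\ll\exp\Big(-\frac{c\sqrt{\log X}}{(\log\log X)^5}\Big),
\end{align*}
and such that $\delta(X)\gg\exp(-C\sqrt{\log X})$ if $b-1\notin\cA$.
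\end{theorem}

Thus $\delta(X)=\exp(-(\log X)^{1/2+o(1)})$ whenever $b-1\notin\cA$. Two questions remain open when (S) fails. We have not removed the power of $\log\log X$, and we have not decided whether $b-1\in\cA$ still gives a power saving.

\subsection{The method}
The lower bound comes from a short construction that does not involve primes, and the work lies in the upper bounds. These rely on the following theorem, which is at present available in preprint form. See also \cite{Liu}, where the proof is reviewed and the constant is slightly improved.

\begin{theorem}[OpenAI {\cite[Theorem 1.1]{OAI}}]\label{thm:zerofree}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{theorem}

We use it only in Proposition \ref{prop:approx}. Any fixed zero-free half-plane would serve, after shrinking the exponents.

For Theorem \ref{thm:sharp} we borrow from Green \cite{Green} the idea of multiplying the shifted primes by a weight that makes their Fourier coefficients nonnegative. A measure on digit strings whose Fourier transform has nonnegative real part respects this positivity, but may be too thin to detect primes. A well-spread measure detects primes, but has no positivity. We join the two in a holomorphic family and pass information between them by the two-constants theorem.

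Without (S) we have no such positive measure, and the proof of Theorem \ref{thm:general} is combinatorial. A rank argument and an entropy argument produce a difference most of whose digits lie near the middle of $I$. We then perturb these digits, first to avoid certain residue classes and then to reach a shifted prime.

\subsection{Notation}
We write $[X]=\{1,\dots,X\}$ and $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$. The base $b$ digits of the fractional part of $\theta$ are $\theta_1,\theta_2,\dots$. We put $\wh\nu(\theta)=\sum_n\nu(n)e(n\theta)$ for a function on $\Z$, and $\wh\sigma(n)=\int e(n\theta)\,d\sigma(\theta)$ for a measure on $\T$. The set of rationals in $\T$ with squarefree denominator at most $D$ is $\cF(D)$. Implied constants and the positive constants $c,C$ may depend on $b,\cA,\epsilon$.

Let $\Lambda'(n)=\log n$ for prime $n$, and $\Lambda'(n)=0$ otherwise. For a finite set $\cR$ of squarefree numbers, put
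\begin{align*}
\Lambda_\cR(n):=\sum_{r\in\cR}\frac{\mu(r)}{\phi(r)}c_r(n),
\end{align*}
where $c_r$ is Ramanujan's sum. When $\cR$ consists of all squarefree $r\leq R$ we write $\Lambda_R$; this is the approximant of Heath-Brown \cite{HB}. We fix
\begin{align*}
\alpha:=\tfrac15-\tfrac\epsilon2,\qquad\epsilon_0:=\epsilon/1000,\qquad w:=\lfloor|I|/5\rfloor.
\end{align*}
Since $X\delta(X)$ and $\gamma(X)$ are monotone, it suffices to prove the theorems for $X=b^N$ with $N$ large. We assume this form from now on.

\section{The Quantitative van der Corput Property}

In this section we reduce upper bounds for $\gamma(X)$ to the construction of a family of measures. We first record the standard comparison with $\delta(X)$.

\begin{lemma}\label{lem:deltagamma}
One has $\delta(X)\leq2\gamma(X)$.
\end{lemma}

\begin{proof}
Given a nonempty $A\subset[X]$, let $\sigma$ give mass $|\wh{\mathbf 1}_A(a/2X)|^2/(2X|A|)$ to $a/2X$, for each $a$ modulo $2X$. This is an even probability measure with $\sigma(\{0\})=|A|/2X$, and $\wh\sigma(d)=|A\cap(A+d)|/|A|$ for $0<d<X$.
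\end{proof}

The measures that detect primes are the following.

\begin{definition}
A probability measure $\nu$ on $\Z\cap(-X,X)$ is \textit{admissible} if there are a set $J\subset\{0,\dots,N-1\}$ with $|J|\geq(1-\epsilon_0)N$ and a function $f:\{0,\dots,b-1\}\to[0,1]$ with $\sum_af(a)\leq b^\alpha$ such that
\begin{align*}
|\wh\nu(\theta)|\leq\prod_{j\in J}f(\theta_{j+1})\qquad(\theta\in\T).
\end{align*}
\end{definition}

\begin{proposition}[Approximant]\label{prop:approx}
Let $1\leq R\leq X^{\epsilon/200}$. Let $\cR\subset[1,X^{1/100}]$ be a set of squarefree numbers containing all those up to $R$. There is a finitely supported $\kappa:\T\to\mathbb{C}$ such that
\begin{align*}
\Lambda'(n)-\Lambda_\cR(n)=\sum_\xi\kappa(\xi)e(\xi n)\qquad(n\in[X]),
\end{align*}
and such that, for every admissible $\nu$,
\begin{align*}
\sup_\theta\sum_\xi|\kappa(\xi)||\wh\nu(\theta+\xi)|\ll R^{-1/2}.
\end{align*}
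\end{proposition}

We prove this in \S\ref{subsec:approx}. Next we construct a weight in the manner of \cite{Green}.

\begin{lemma}[A positive weight]\label{lem:weight}
Let $Q\geq2$ and $R=Q^8$. There are a trigonometric polynomial $\Delta$ on $\Z$, whose coefficients have absolute sum at most $Q^3$, and an even function $\psi:\cF(Q)\to[0,1]$ with $\psi(0)=1$, such that
\begin{align*}
\Lambda_R(d+1)\Delta(d)=\sum_{\xi\in\cF(Q)}\psi(\xi)e(\xi d)+\sum_{\xi\in\cF(Q^9)}\psi'(\xi)e(\xi d)
\end{align*}
with coefficients $\psi'(\xi)\ll Q^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\E^*$ denote the average in which the residues $d\bmod p$ are independent, and uniform on the classes other than $-1$. Put $\Delta_2=0$ and, for odd $p$,
\begin{align*}
\Delta_p(d):=\frac{p-1}{p}\big(1+2\cdot\mathbf 1_{p\mid d}-\mathbf 1_{p\mid d-1}\big)-1.
\end{align*}
Then $\E^*\Delta_p=0$, $\E^*|\Delta_p|\leq4/p$ and $|\Delta_p|\leq2$. Define
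\begin{align*}
\Delta:=\sum_{r\leq Q}\mu^2(r)\prod_{p\mid r}\Delta_p.
\end{align*}
Its frequencies lie in $\cF(Q)$, and its coefficients have absolute sum at most $\sum_{r\leq Q}r2^{\omega(r)}\leq Q^3$.

Let $\xi=\sum_{p\mid q}a_p/p$ have squarefree denominator $q$. Then $\E^*e(-\xi d)=\mu(q)e(\xi)/\phi(q)$. This is the coefficient of $e(\xi d)$ in $\Lambda_R(d+1)$ if $q\leq R$, and is $O(R^{-1/2})$ otherwise. Hence the coefficient of $e(\xi d)$ in $\Lambda_R(d+1)\Delta(d)$ is $\psi(\xi)+O(1/Q)$, where $\psi(\xi):=\E^*\Delta(d)e(-\xi d)$.

Only the terms with $r\mid q$ contribute to $\psi(\xi)$. If $q\leq Q$ they are all present, and so
\begin{align*}
\psi(\xi)=\prod_{p\mid q}\E^*(1+\Delta_p(d))e(-a_pd/p)=\prod_{p\mid q,\ p>2}\frac{2-2\cos(2\pi a_p/p)}{p}\in[0,1].
\end{align*}
If $q>Q$, then $|\psi(\xi)|\leq5^{\omega(q)}/\phi(q)\ll Q^{-1/2}$.
\end{proof}

\begin{proposition}[Continuation criterion]\label{prop:criterion}
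Let $\cU\subset\mathbb{C}$ be a bounded convex open set containing $0$ and a nondegenerate compact interval $\Gamma\subset(0,1]$. Let $2\leq Q\leq X^{\epsilon/1600}$ and $H\geq1$. Suppose that the functions $\nu_z:\Z\cap(-X,X)\to\mathbb{C}$ depend polynomially on $z$ and have these properties.
\begin{enumerate}
\item[(a)] If $d>0$ and $\nu_z(d)\neq0$, then $d+1\in\cC$.
\item[(b)] For $z\in\Gamma$, $\nu_z$ is within $Q^{-12}$ in $\ell^1$ of a convex combination of admissible measures.
\item[(c)] $\sum_{\xi\in\cF(Q^9)}|\wh\nu_z(\theta+\xi)|\leq H$ for all $z\in\cU$ and $\theta\in\T$.
\item[(d)] $\nu_0$ is a probability measure, either even or supported on $d\geq0$, with $\operatorname{Re}\wh\nu_0\geq0$ and $\nu_0(0)\leq Q^{-3}$.
\end{enumerate}
Then $\gamma(X)\ll NHQ^{-c_0}$, where $c_0>0$ depends only on $\cU$ and $\Gamma$.
\end{proposition}

\begin{proof}
Let $\sigma$ be as in the definition of $\gamma(X)$. With the notation of Lemma \ref{lem:weight}, put
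\begin{align*}
\Psi(d):=\sum_{\xi\in\cF(Q)}\psi(\xi)e(\xi d),\qquad F(z):=\sum_{d>0}\nu_z(d)\Psi(d)\wh\sigma(d).
\end{align*}
On $(-X,X)$, the indicator of $d>0$ has a Fourier expansion modulo $2X$ whose coefficients have absolute sum $O(N)$. So for any $\nu$ supported there, and any finitely supported $\kappa$,
\begin{align}\label{eq:onesided}
\sum_{d>0}\nu(d)\wh\sigma(d)\sum_\xi\kappa(\xi)e(\xi d)\ll N\sup_\theta\sum_\xi|\kappa(\xi)||\wh\nu(\theta+\xi)|.
\end{align}
By (c), it follows that $F\ll NH$ on $\cU$.

Let $z\in\Gamma$. By (a), every term of $\sum_{d>0}\nu_z(d)\Lambda'(d+1)\Delta(d)\wh\sigma(d)$ vanishes. We replace $\Lambda'$ by $\Lambda_R$. By (b), \eqref{eq:onesided} and Proposition \ref{prop:approx}, the error is
\begin{align*}
\ll NQ^3R^{-1/2}+Q^{-12}(N+R)Q^3\ll N/Q.
\end{align*}
By (c) and \eqref{eq:onesided}, the terms involving $\psi'$ contribute $O(NHQ^{-1/2})$. Therefore $F\ll NHQ^{-1/2}$ on $\Gamma$.

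The two-constants theorem \cite[\S4.3]{Ran} states that a holomorphic function bounded by $1$ on $\cU$ and by $t\leq1$ on $\Gamma$ is bounded by $t^{2c_0}$ at $0$. Here $2c_0\in(0,1]$ is the harmonic measure of $\Gamma$ in $\cU\setminus\Gamma$, seen from $0$. Thus $F(0)\ll NHQ^{-c_0}$.

Finally, $\Psi$ and $\wh\sigma$ are real and even, and $\Psi(0)\leq Q^2$. So (d) gives
\begin{align*}
\sigma(\{0\})&\leq\sum_{\xi\in\cF(Q)}\psi(\xi)\int\operatorname{Re}\wh\nu_0(\theta+\xi)\,d\sigma(\theta)\\
&=\sum_d\nu_0(d)\Psi(d)\wh\sigma(d)\leq Q^{-1}+2|F(0)|.\qedhere
\end{align*}
\end{proof}

\section{Fourier Estimates}

\subsection{$L^1$, Large Sieve, and Hybrid Estimates}
The first three lemmas adapt those of Maynard \cite[\S5]{May22}, which are also used in \cite{Bur}. We need to allow a small, arbitrary set of positions at which nothing is known about the digits.

\begin{lemma}[$L^1$ Bound]\label{lem:L1}
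Let $\nu$ be the law of $\sum_{j<N}a_jb^j$, where the $a_j$ are independent random integers in $(-b,b)$. Suppose that, for at least $(1-\epsilon_0)N$ values of $j$, the law of $a_j$ is at least $1-1/b$ times the uniform law on an interval of $w$ or more integers. Then $\nu$ is admissible.
\end{lemma}

\begin{proof}
For these $j$ we have $|\E e(a_jb^j\theta)|\leq1/b+1/(2w\|b^j\theta\|)$. So we may take
\begin{align*}
f(a)=\min\Big\{1,\ \frac1b+\frac{b}{2w\min(a,b-1-a)}\Big\}.
\end{align*}
Its sum is at most $3+(b/w)(1+\log b)\leq b^\alpha$, as $b$ is large.
\end{proof}

For $D\geq2$, put $u(D):=\lceil2\log_bD\rceil$. We will use the following fact.
\begin{enumerate}
\item[$(\star)$] Fix $\theta$ and $s\geq0$. Any given string occurs as the digits $s+1,\dots,s+u(D)$ of $\theta+\xi$ for at most $b$ points $\xi\in\cF(D)$, and for at most one with denominator coprime to $b$.
\end{enumerate}
Indeed, two such points satisfy $\|b^s(\xi-\xi')\|<D^{-2}$, so $b^s(\xi-\xi')=0$ in $\T$. Since $\xi-\xi'$ has squarefree denominator, $b(\xi-\xi')=0$.

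\begin{lemma}[Large Sieve Estimate]\label{lem:largesieve}
If $\nu$ is admissible and $2\leq D\leq X^{1/10}$, then $\sum_{\xi\in\cF(D)}|\wh\nu(\theta+\xi)|\ll D^{2/5}$ uniformly in $\theta$.
\end{lemma}

\begin{proof}
Let $u=u(D)$. There are at least $N/2u$ disjoint intervals of $u$ positions in $[0,N)$, and one of them has at most $2\epsilon_0u$ positions outside $J$. We keep only the factors $f$ belonging to this interval. By $(\star)$, the sum is at most $b\cdot b^{(\alpha+2\epsilon_0)u}\ll D^{2/5}$.
\end{proof}

\begin{lemma}[Hybrid Estimate]\label{lem:hybrid}
Let $D,B\geq1$ with $D^2B\ll X$. Let $\mathfrak M$ be the set of $a\bmod X$ such that $a/X$ is within $B/X$ of a fraction with denominator at most $D$. If $\nu$ is admissible, then uniformly in $\theta$,
\begin{align*}
\sum_{a\in\mathfrak M}|\wh\nu(\theta+a/X)|\ll X^{\epsilon_0}(D^2B)^\alpha.
\end{align*}
\end{lemma}

\begin{proof}
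Choose integers $u,v\geq0$ with $u+v\leq N$, $b^u\asymp D^2$ and $b^v\asymp B$. The first $u$ digits of $\theta+a/X$ determine the fraction up to $O(1)$ choices. The digits $N-v+1,\dots,N$ determine $a$ modulo $b^v$. Together they determine $a\in\mathfrak M$ up to $O(1)$ choices. We now sum over these $u+v$ digits. A position in $J$ contributes a factor at most $b^\alpha$, and any other position a factor $b$.
\end{proof}

The next lemma counts digit changes; compare the large-value estimate in \cite[\S3.3]{Bur}. For a fixed $c>0$ and an interval $K$ of nonnegative integers, put
\begin{align*}
\Theta_K(\theta):=\exp\Big(-c\sum_{j\in K}\|b^j\theta\|^2\Big).
\end{align*}

\begin{lemma}[Few Large Values]\label{lem:few}
Let $D\geq2$, $u=u(D)\leq|K|$, $h=\lfloor|K|/u\rfloor$ and $\tau=\exp(-ch/b^4)$. Then
\begin{align*}
\sum_{\xi\in\cF(D)}\Theta_K(\theta+\xi)\leq b^2(1+b\tau)^u.
\end{align*}
Moreover, the sum of $\Theta_K(\xi)$ over the nonzero $\xi\in\cF(D)$ with denominator coprime to $b$ is at most $b((1+b\tau)^u-1)+b\tau$.
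\end{lemma}

\begin{proof}
Choose $h$ disjoint intervals $K'\subset K$ of length $u$. By the arithmetic-geometric mean inequality, $\Theta_K$ is at most the average of the functions $\Theta_{K'}^h$. So it suffices to treat $\Theta_{K'}^h$ with $K'=[s,s+u)$.

If $\theta_{j+1}\neq\theta_{j+2}$, then $\|b^j\theta\|\geq b^{-2}$. Hence $\Theta_{K'}(\theta)^h\leq\tau^t$, where $t$ is the number of changes in the string $\theta_{s+1},\dots,\theta_{s+u}$. The sum of $\tau^t$ over all strings is at most $b(1+b\tau)^u$, of which the constant strings contribute $b$. By $(\star)$ the first bound follows.

For the second bound, note that $\|b^s\xi\|\geq1/D>b^{-u}$. So the constant strings with digit $0$ or $b-1$ do not occur. Any other constant string has $\|b^s\xi\|\geq1/b$, and contributes at most $\tau$.
\end{proof}

\begin{lemma}\label{lem:geometric}
For integers $0\leq s\leq t$, one has
\begin{align*}
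\sum_{s\leq j\leq t}\|b^j\theta\|\ll1+\sum_{s<j<t}\|b^j\theta\|^2.
\end{align*}
\end{lemma}

\begin{proof}
If $\|b^j\theta\|<1/2b$, then $\|b^{j+1}\theta\|=b\|b^j\theta\|$. So a maximal run of such terms has sum $O(1)$, and is followed either by a term of size at least $1/2b$ or by the end of the range. Thus the left side is $O(1+n)$, where $n$ is the number of terms of size at least $1/2b$.
\end{proof}

\subsection{The Approximant}\label{subsec:approx}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Put $Y=X^{1/100}$. We expand $\Lambda_Y-\Lambda_\cR$ by the definition of Ramanujan's sum. Its frequencies have squarefree denominators $r\in(R,Y]$, with coefficients of size at most $1/\phi(r)\ll r^{-9/10}$. By Lemma \ref{lem:largesieve} and a dyadic decomposition, they contribute $O(R^{-1/2})$.

We restrict $\Lambda'$ and $\Lambda_Y$ to $[X]$, and expand their difference by Fourier inversion modulo $X$. The coefficient at $a/X$ is $\kappa_a:=X^{-1}(\wh{\Lambda'}-\wh{\Lambda_Y})(-a/X)$. Write $a/X=l/d+\beta$ with $(l,d)=1$, as follows. If $a/X$ is within $X^{-3/4}$ of a fraction with denominator at most $Y$, take that fraction and call $a$ major. Otherwise, use Dirichlet's theorem to obtain $d\leq X^{1/2}$ and $|\beta|\leq1/(dX^{1/2})$. Put $B=1+X|\beta|$. In both cases $dB\leq2X^{1/2}$ and $d^2B\leq2X$.

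Vinogradov's estimate (\cite[Theorem 13.6]{IK} and \cite[Lemma 4.2]{May22}) gives
\begin{align*}
\wh{\Lambda'}(-a/X)\ll N^4\Big(X^{4/5}+\frac{X}{(dB)^{1/2}}+(XdB)^{1/2}\Big)\ll\frac{N^4X}{(d^2B)^{1/5}};
\end{align*}
the proper prime powers contribute only $O(X^{1/2})$. If $a$ is not major, summing geometric series gives $\wh{\Lambda_Y}(-a/X)\ll Y^2X^{3/4}\ll X^{4/5}$. If $a$ is major, it gives
\begin{align}\label{eq:major}
\wh{\Lambda_Y}(-a/X)=\frac{\mu(d)}{\phi(d)}\sum_{n\leq X}e(-\beta n)+O(Y^4),
\end{align}
and the main term is $O(NX/dB)$. So $\kappa_a\ll N^4(d^2B)^{-1/5}$ for every $a$. We apply Lemma \ref{lem:hybrid} to each of the $O(N^2)$ dyadic ranges of $d$ and $B$. The points with $d^2B>Y$ then contribute
\begin{align*}
\ll N^6X^{\epsilon_0}Y^{-\epsilon/2}=N^6X^{-\epsilon/250}\ll R^{-1/2}.
\end{align*}

There remain $O(Y^2)$ points with $d^2B\leq Y$, and they are all major. Theorem \ref{thm:zerofree} and the explicit formula give
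\begin{align*}
\sum_{\substack{n\leq x\\n\equiv t\ (\mathrm{mod}\ d)}}\Lambda'(n)=\frac{x}{\phi(d)}+O(N^2X^{7/8})\qquad(x\leq X,\ (t,d)=1).
\end{align*}
By partial summation, $\wh{\Lambda'}(-a/X)$ equals the main term of \eqref{eq:major} up to an error $O(dBN^2X^{7/8})$. Hence $\kappa_a\ll X^{-1/10}$, and these points contribute $O(Y^2X^{-1/10})=O(R^{-1/2})$.
\end{proof}

We will also need a bilinear form of this estimate.

\begin{lemma}[Bilinear Estimate]\label{lem:bilinear}
Let $R$ and $\cR$ be as in Proposition \ref{prop:approx}, and suppose that the uniform measure $\nu$ on a set $\Omega$ is admissible. Let $\cX$ and $\cY$ be nonempty subsets of two translates of $\Omega$, with $\cY-\cX+1\subset[X]$. Then
\begin{align*}
\E_{x\in\cX,\,y\in\cY}(\Lambda'-\Lambda_\cR)(y-x+1)\ll\frac{R^{-1/2}|\Omega|}{(|\cX||\cY|)^{1/2}}.
\end{align*}
\end{lemma}

\begin{proof}
Let $T$ be the Fourier transform, viewed as a map from $\ell^2$ of a translate of $\Omega$ to $\ell^2(|\kappa|)$. The kernel of $TT^*$ has modulus $|\Omega||\wh\nu(\xi-\xi')|$. By Schur's test and Proposition \ref{prop:approx}, $\|T\|^2\ll R^{-1/2}|\Omega|$. The sum over $x$ and $y$ has modulus at most $\sum_\xi|\kappa(\xi)||\wh{\mathbf 1}_\cX(\xi)||\wh{\mathbf 1}_\cY(\xi)|$, and the result follows by Cauchy--Schwarz.
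\end{proof}

\section{Proof of the Main Theorems}

\subsection{The lower bound}
Suppose that $b-1\notin\cA$. Let $L=\lfloor\sqrt N\rfloor$ and $m=\lfloor N/L\rfloor$, and consider the integers
\begin{align*}
x=\sum_{i=1}^mx_ib^{(i-1)L+1},\qquad0\leq x_i<b^{L-1}.
\end{align*}
They have digit $0$ at every position divisible by $L$. Suppose that two of them satisfy $y-x=p-1$ with $p\in\PC$. Since $b\mid y-x$, no digit of $y-x$ equals $b-1$. If $y_i<x_i$ for some $i$, then the subtraction borrows from position $iL$ and produces the digit $b-1$ there. So $y_i\geq x_i$ for all $i$, and $\sum_iy_i>\sum_ix_i$.

Consequently, no level set of $\sum_ix_i$ has a difference in $\PC-1$. One level set has at least $b^{(L-1)m}/(mb^{L-1})\geq Xb^{-O(\sqrt N)}$ elements. Translating it by $1$ proves the lower bounds in both theorems.

\subsection{Proof of Theorem \ref{thm:sharp}}
In each case we verify the hypotheses of Proposition \ref{prop:criterion}.

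\begin{proof}[Proof of \textup{(i)}]
Let $\rho_0$ give mass $1/2$ to $0$, and mass $1/8$ to each of $\pm g$ and $\pm(b-g)$, counted with multiplicity. Let $\rho_1$ be uniform on $I$ with its least element removed. Put $\rho_z=(1-z)\rho_0+z\rho_1$, and define $\nu_z$ by
\begin{align*}
\wh\nu_z(\theta)=\prod_{j=1}^{N-1}\wh\rho_z(b^j\theta).
\end{align*}
At $z=0$ this is a product of Fej\'er-type kernels, as in \cite{BFLMR}. Take $\Gamma=[1-1/b,1]$ and $Q=X^\eta$, where $\eta>0$ is a small constant chosen last.

For every $a$ in the support of $\rho_0$ or $\rho_1$, the least residues of $a$ and $a-1$ modulo $b$ lie in $\cA$. This uses (S) and $b-1\in\cA$. When a positive $d=\sum_{j\geq1}a_jb^j$ is rewritten with ordinary digits, every borrow is $0$ or $1$. So all digits of $d$ are allowed and the last is $0$, which proves (a). Lemma \ref{lem:L1} gives (b). The measure $\nu_0$ is even, $\nu_0(0)=2^{1-N}$, and
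\begin{align*}
\wh\rho_0(\theta)=\tfrac12\big(\cos^2(\pi g\theta)+\cos^2(\pi(b-g)\theta)\big)\geq0.
\end{align*}
This gives (d) for small $\eta$.

The last formula also shows that $\wh\rho_0(\theta)\leq1-c\|b\theta\|^2$. The same bound holds for $|\wh\rho_1(\theta)|$, since $\rho_1$ charges two consecutive integers. Also $\wh\rho_1(\theta)-\wh\rho_0(\theta)\ll\|\theta\|$. Let $\cU$ be the open $t$-neighborhood of $[0,1]$. For $z\in\cU$ we obtain
\begin{align*}
|\wh\rho_z(\theta)|\leq\exp(-c\|b\theta\|^2+Ct\|\theta\|).
\end{align*}
By Lemma \ref{lem:geometric}, we can fix $t>0$ so small that
\begin{align*}
|\wh\nu_z(\theta)|\ll\exp\Big(-\frac c2\sum_{j=2}^N\|b^j\theta\|^2\Big)\qquad(z\in\cU).
\end{align*}
This determines $\cU$, and hence $c_0$, independently of $\eta$. Now apply Lemma \ref{lem:few} with $D=Q^9$. Here $u\ll\log Q$ and $h\gg1/\eta$, so $\tau\to0$ as $\eta\to0$. For small enough $\eta$, (c) therefore holds with $H\ll Q^{c_0/2}$. We conclude that $\gamma(X)\ll NX^{-\eta c_0/2}$.
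\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $m=\lfloor\eta_1\sqrt N\rfloor$, $L=\lfloor N/m\rfloor$, $M=\lfloor\epsilon_0L/20\rfloor$ and $Q=e^{\eta m}$, where $\eta_1$ and $\eta$ are small positive constants. We use $m$ blocks of positions $[s,s+L)$, with $s=0,L,\dots,(m-1)L$. For one block, write $s^-=s+M$ and $s^+=s+L-M$.

Choose $i\in(s,s^-]$ and $j\in(s^+,s+L]$ uniformly and independently. Then choose each $a_t$ uniformly and independently from the list $g-1$, $g$, $b-1-g$, $b-g$. Let $\rho_*$ be the law of $\sum_{i\leq t<j}a_tb^t$, and put $\rho_0=\frac34\mathbf 1_{\{0\}}+\frac14\rho_*$. Let $\rho_1$ be the law of a number with independent uniform digits from $I$ at the positions in $[s^-,s^+-M)$, and zeros elsewhere. Put $\rho_z=(1-z)\rho_0+z\rho_1$, and let $\nu_z$ be the convolution of these measures over the $m$ blocks. Property (a) is clear.

Take $\Gamma=[1-\epsilon_0/4,1-\epsilon_0/8]$. For $z\in\Gamma$, Hoeffding's inequality shows that at most $\epsilon_0m/2$ blocks use $\rho_0$, except with probability $e^{-cm}$. Each such choice of blocks gives an admissible measure, by Lemma \ref{lem:L1}. This proves (b) for small $\eta$.

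We claim that
\begin{align}\label{eq:imag}
\operatorname{Im}\wh\rho_*(\theta)\ll1/M.
\end{align}
Write $x_t=\|b^t\theta\|$. Given $i$ and $j$, the law of $\sum_{i\leq t<j}a_tb^t$ is symmetric about $(b^j-b^i)/2$, and its transform has modulus at most $\prod_t|\cos(\pi x_t)|$. So the imaginary part of its transform has modulus at most
\begin{align*}
\pi(x_i+x_j)\exp\Big(-\sum_{i\leq t<j}x_t^2\Big).
\end{align*}
By Lemma \ref{lem:geometric}, the term containing $x_j$ has average
\begin{align*}
\ll\frac1M\sum_jx_j\exp\Big(-c\sum_{s^+<t\leq j}x_t\Big)\leq\frac1M\int_0^\infty e^{-cx}\,dx.
\end{align*}
The term containing $x_i$ is treated in the same way, using the sum over $i\leq t\leq s^-$. This proves \eqref{eq:imag}.

Since $\operatorname{Re}\wh\rho_0\geq1/2$, the argument of $\wh\nu_0(\theta)$ is $O(m/M)=O(\eta_1^2)$. So $\operatorname{Re}\wh\nu_0\geq0$ if $\eta_1$ is small. The four digits in (S) are nonzero, because $b-1\notin\cA$, and so $\nu_0(0)=(3/4)^m$. This proves (d) for small $\eta$.

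For (c), call a block \textit{active} for $\theta$ if $x_t\geq1/2b$ for some $t\in[s^-,s^+)$. In an active block, $|\wh\rho_0(\theta)|\leq1-c$. Choose a convex neighborhood $\cU$ of $[0,1-\epsilon_0/8]$ inside the unit disc, so thin that $|1-z|(1-c)+|z|\leq1-c'$ on $\cU$ for some $c'>0$. Then $|\wh\rho_z(\theta)|\leq1-c'$ in active blocks.

In an inactive block, $x_t\leq b^{t-s^+}$ for $t\in[s^-,s^+)$, so $\wh\rho_1(\theta)=1+O(b^{-M})$. By \eqref{eq:imag}, $\wh\rho_0(\theta)=r+O(1/M)$ for some $r\in[1/2,1]$. Hence $|\wh\rho_z(\theta)|\leq|r+z(1-r)|+O(1/M)\leq1+O(1/M)$. As $m\ll M$, we have $\wh\nu_z(\theta)\ll(1-c')^n$, where $n$ is the number of active blocks.

Suppose that $\xi,\xi'\in\cF(Q^9)$, and that $\theta+\xi$ and $\theta+\xi'$ each have fewer than $m/2$ active blocks. They share an inactive block, so $\|b^{s^-}(\xi-\xi')\|\leq2b^{2M-L}<Q^{-18}$. As in $(\star)$, this forces $b(\xi-\xi')=0$. So there are at most $b$ such $\xi$. The others contribute $O(Q^{18}(1-c')^{m/2})$, and (c) holds with $H\ll1$ for small $\eta$. Therefore $\gamma(X)\ll Ne^{-c_0\eta m}\ll e^{-c\sqrt N}$.
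\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
We begin with an auxiliary lemma. It refines Alon's bound for sets with no nonzero difference in $\{0,1\}^m$; see \cite{HKP} for that problem.

\begin{lemma}[Rank Bound]\label{lem:rank}
Let $r\geq2$ and $0<\eta<1$. Suppose that $V\subset(\Z/r\Z)^m$ contains no $v,v'$ such that $v'-v$ lies in $\{0,1\}^m$ and has more than $(1-\eta)m$ ones. Then $|V|\leq2\eta^{-1}e^{-cm}r^m$, where $c=c(r,\eta)>0$.
\end{lemma}

\begin{proof}
Let $T(z)$ be the matrix indexed by $(\Z/r\Z)^m$ whose $(v,v')$ entry is $z^j$ if $v'-v\in\{0,1\}^m$ has $j$ ones, and is $0$ otherwise. Let $P(z)$ be its principal minor on $V$. Then $P(0)=1$ and $\deg P\leq(1-\eta)m|V|$.

The characters diagonalize $T(z)$, with eigenvalues $\prod_i(1+z\zeta_i)$, where the $\zeta_i$ are $r$th roots of unity. Fix such a root $\zeta$, and let $k=\lceil(1-\eta/2)m/r\rceil$. By Hoeffding's inequality, all but at most $n:=e^{-cm}r^m$ eigenvalues are divisible by $(1+z\zeta)^k$. So, modulo $(1+z\zeta)^k$, the columns of $T(z)$ are combinations of at most $n$ constant vectors. After constant row operations on the submatrix, at least $|V|-n$ of its rows are divisible by $(1+z\zeta)^k$. Thus $P$ vanishes to order at least $k(|V|-n)$ at $-1/\zeta$.

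Summing over the $r$ choices of $\zeta$ gives $(1-\eta/2)(|V|-n)\leq(1-\eta)|V|$, and so $|V|\leq2n/\eta$.
\end{proof}

For the rest of the paper, set
\begin{gather*}
\lambda=\log N,\qquad\ell=\sqrt N/\lambda^5,\qquad m=\lfloor\sqrt N/\lambda^2\rfloor,\qquad L=\lfloor N/m\rfloor,\\
M=\lfloor\epsilon_0L/20\rfloor,\qquad W=\prod_{p\leq\sqrt N}p=e^{(1+o(1))\sqrt N}.
\end{gather*}
We will show that $\delta(X)<e^{-\ell}$. After passing to a residue class, it suffices to find a difference in $\PC-1$ in a set $A\subset[X]$ which lies in one class modulo $W$ and has $|A|\geq e^{-\ell}X/W$. Fix such a set.

Call $q$ \textit{rough} if it is squarefree, coprime to $W$, and at most $e^{100\sqrt N}$. For $i\in[m]$, let $K_i$ be the set of positions $j$ with $(i-1)L+M<j<iL-M$. For nonempty $B\subset[m]$, put $K_B=\bigcup_{i\in B}K_i$, and define
\begin{align*}
\wt E_i:=\Big\{\sum_{j\in K_i}a_jb^j:a_j\in\{0,1\}\Big\},\qquad\wt\Omega_B:=\Big\{\sum_{j\in K_B}a_jb^j:0\leq a_j<w\Big\}.
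\end{align*}
Let $E_i$ and $\Omega_B$ consist of the multiples of $W$ in these sets.

\begin{lemma}[Equidistribution]\label{lem:equi}
Let $(\wt\Omega,\Omega)$ be $(\wt E_i,E_i)$ or $(\wt\Omega_B,\Omega_B)$.
\begin{enumerate}
\item[(i)] Every multiple of $b$ is congruent modulo $W$ to an element of $\wt\Omega$, and $|\wt\Omega|\leq2W|\Omega|$.
\item[(ii)] Let $F\geq0$ be a trigonometric polynomial on $\Z$ whose frequencies have rough denominators. The average of $F$ over any translate of $\Omega$ is at most twice its mean over a period. In particular, a class modulo a rough $q$ contains at most $2|\Omega|/q$ points of the translate.
\item[(iii)] If $A'\subset A$ meets every translate of $\Omega$ in at most $\eta|\Omega|$ points, then $|A'|\leq3\eta X/W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be uniform on $\wt\Omega$. Then $|\wh\nu|\leq\Theta_{K_i}$ for some $i$. Apply the second part of Lemma \ref{lem:few} with $D=We^{100\sqrt N}$. Here $u\ll\sqrt N$ and $h\gg\lambda^2$, so $u\tau=o(1)$. Hence the sum of $|\wh\nu(\xi)|$ over the nonzero $\xi\in\cF(D)$ with denominator coprime to $b$ is $o(1)$.

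Let $W'=W/(W,b)$. Every coefficient of $F$ is bounded by its mean $F_0$. The sums of a frequency of $F$ and a fraction $a/W'$ are distinct. So, uniformly in $t$ and $t'$,
\begin{align*}
\E_{n\in\wt\Omega}F(t+n)\mathbf 1\big(n\equiv t'\ (\mathrm{mod}\ W')\big)=(1+o(1))F_0/W'.
\end{align*}
Since $\wt\Omega\subset b\Z$, this gives (i) and (ii). For (iii), we have $\sum_t|A'\cap(t+\Omega)|=|A'||\Omega|$. The nonzero terms have $t$ in $(-X,X]$ and in one class modulo $W$.
\end{proof}

Let $A_0$ be the set of $y\in A$ with the following property. For every nonempty $B$ and every $q\leq e^{3m\lambda}$, some translate $t+\Omega_B$ containing $y$ satisfies
\begin{align}\label{eq:rich}
|A\cap(t+\Omega_B)\cap(y+q\Z)|\geq e^{-8m\lambda}|\Omega_B|.
\end{align}
The points that fail for a given $B$ and $q$ meet each translate of $\Omega_B$ in at most $qe^{-8m\lambda}|\Omega_B|$ points. So Lemma \ref{lem:equi}(iii) gives $|A\setminus A_0|\leq3\cdot2^me^{-2m\lambda}X/W=o(|A|)$.

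The next lemma lets us move a point out of prescribed residue classes, except at a few primes. The exceptional primes do not depend on which blocks are available. The choice of cells of maximal density resembles the passage to a spread family in \cite{ALWZ}.

\begin{lemma}[Avoiding Residues]\label{lem:avoid}
There are a set $A_1\subset A_0$ with $|A_1|\geq|A|/2$, and positive integers $h(y)\leq e^{20\ell\lambda^2}$ for $y\in A_1$, with the following property. Let $y\in A_1$, let $|B|\geq2m/3$, and let $q\leq e^{3m\lambda}$ be rough. Suppose that $n_0\in\Z$ satisfies $(y-n_0,h(y))=1$. Then there is $y'\in A_0$ such that
\begin{align*}
y'-y\in\sum_{i\in B}(E_i-E_i)\qquad\text{and}\qquad(y'-n_0,q)=1.
\end{align*}
\end{lemma}

\begin{proof}
We construct sets $A_0=Y_0\supset Y_1\supset\cdots$ and functions $h_k$ on $Y_k$, starting from $h_0=1$. Suppose that $Y_{k-1}$ and $h_{k-1}$ are given. For each $i$ and each translate of $E_i$ separately, we remove points of $Y_{k-1}$ from the translate as follows.

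A \textit{cell} of rough modulus $r$ is a set of remaining points $z$ on which both $z\bmod r$ and $(h_{k-1}(z),r)$ are constant. While more than $e^{-2\ell}|E_i|$ points remain, choose $r$ and a cell $Z$ maximizing $|Z|r^{1-1/\lambda}$, and remove $Z$. Comparing with $r=1$ and using Lemma \ref{lem:equi}(ii), we find that
\begin{align*}
e^{-2\ell}|E_i|\leq|Z|r^{1-1/\lambda}\leq2r^{-1/\lambda}|E_i|,
\end{align*}
and so $r\leq e^{3\ell\lambda}$. Let $p\leq e^{3m\lambda}$ be a prime not dividing $Wr$. Then $rp$ is rough, and each class modulo $p$ in $Z$ splits into at most two cells of modulus $rp$. By maximality,
\begin{align}\label{eq:cell}
|Z\cap(n+p\Z)|\leq2p^{-1+1/\lambda}|Z|\leq4|Z|/\sqrt N\qquad(n\in\Z).
\end{align}

Let $Y_k$ consist of the points that lie in a removed cell for every $i$. Lemma \ref{lem:equi}(iii) gives $|Y_{k-1}\setminus Y_k|\leq3me^{-2\ell}X/W$. For each $y\in Y_k$ and each $i$, fix one removed cell $Z_i(y)$ containing $y$, and call its modulus $r_i(y)$. Let $h_k(y)$ be the least common multiple of $h_{k-1}(y)$ and the primes that divide $r_i(y)$ for at least $m/4$ values of $i$. Then $h_k(y)\leq e^{12\ell\lambda}h_{k-1}(y)$. We take $A_1=Y_{k_0}$ and $h=h_{k_0}$, where $k_0=\lceil\log_2N\rceil$. These satisfy the stated size bounds.

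Fix $q$ and $n_0$, and let $\Pi(y)$ be the set of primes dividing $(y-n_0,q)$. Since its prime factors exceed $\sqrt N$, the number $q$ has at most $6m<2^{k_0}$ of them. It therefore suffices to prove that $y'$ exists whenever $y\in Y_k$, $|B|\geq m/2+k$, $|\Pi(y)|<2^k$, and no prime of $\Pi(y)$ divides $h_k(y)$. We argue by induction on $k$. For $k=0$, take $y'=y$.

Let $k\geq1$. Each prime of $\Pi(y)$ divides $r_i(y)$ for fewer than $m/4$ values of $i$. So there is $i\in B$ such that at most half of these primes divide $r=r_i(y)$. Since $24m<\sqrt N$, \eqref{eq:cell} provides $z\in Z_i(y)$ with $z\not\equiv n_0$ modulo every prime that divides $q$ but not $r$. As $z\equiv y\pmod r$, the set $\Pi(z)$ consists of the primes of $\Pi(y)$ that divide $r$. None of them divides $h_{k-1}(z)$, because $(h_{k-1}(z),r)=(h_{k-1}(y),r)$. Also $z-y\in E_i-E_i$. The inductive hypothesis applies to $z$ and $B\setminus\{i\}$.
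\end{proof}

Let $a_*$ be a middle digit of $I$, so that $[a_*-2w-1,a_*+2w+1]\subset I$. Multiplying a run of the digit $a_*$ by $b-1$ leaves only two boundary terms. We will choose the ends of the runs so that these terms can be absorbed, which makes Lemma \ref{lem:rank} applicable with $r=b-1$.

\begin{lemma}[Long Runs]\label{lem:runs}
Let $A'\subset A$ with $|A'|\geq e^{-50m/\lambda}X/W$. There are $x,y\in A'$, a set $B\subset[m]$ with $|B|\geq(1-\epsilon_0/2)m$, and a set $U$ with $K_B\subset U\subset[N-1]$, such that
\begin{align*}
y-x=\sum_{j\in U}(a_*+a_j)b^j,\qquad a_j\in\Z,\quad|a_j|\leq2.
\end{align*}
\end{lemma}

\begin{proof}
We construct sets $A'=T_0\supset T_1\supset\dots\supset T_m$ with $|T_i|\geq(1-C/\lambda)|T_{i-1}|$, and intervals $U_i$ with $K_i\subset U_i\subset((i-1)L,iL)$. Writing $u_i=a_*\sum_{j\in U_i}b^j$, we require that each $y\in T_i$ satisfies
\begin{align}\label{eq:absorb}
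y+(b-1)u_i+\sum_{j\in U_i}a_jb^j\in T_{i-1}\quad\text{for some }a_j\in\{-1,0,1\}.
\end{align}

Suppose that $T_{i-1}$ is given, so that $|T_{i-1}|\geq e^{-m}X/W$. Write $K_i=(s,t)$. For $0\leq k\leq M$, consider the random variable
\begin{align*}
Z_k=y+\sum_{s-k<j<t+k}a_jb^j,
\end{align*}
where $y\in T_{i-1}$ and $a_j\in\{0,1\}$ are uniform and independent. Its Shannon entropy $\mathbf H(Z_k)$ lies between $\log|T_{i-1}|$ and $\log2X$. So for some $k<M$,
\begin{align*}
\mathbf H(Z_{k+1})-\mathbf H(Z_k)\leq2\sqrt N/M\ll\lambda^{-2}.
\end{align*}
The law of $Z_{k+1}$ is the average of the translates of the law of $Z_k$ by $0$, $b^{s-k}$, $b^{t+k}$ and $b^{s-k}+b^{t+k}$. The entropy increment is the mean relative entropy of these four laws with respect to their average. By Pinsker's inequality, they are within $O(1/\lambda)$ of one another in total variation.

Take $U_i=[s-k,t+k)$, so that $(b-1)u_i=a_*(b^{t+k}-b^{s-k})$. By the triangle inequality, the laws of $Z_k$ and $Z_k+(b-1)u_i$ are within $O(1/\lambda)$. So $Z_k+(b-1)u_i$ lies in the support of $Z_k$ with probability $1-O(1/\lambda)$. Hence \eqref{eq:absorb} holds for all but a proportion $O(1/\lambda)$ of the $y\in T_{i-1}$, and we let these points form $T_i$.

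By Lemma \ref{lem:equi}(i), for $0\leq v\leq b-2$ we can choose $n_{i,v}\in\wt E_i$ with $W\mid vu_i+n_{i,v}$. Identify $\Z/(b-1)\Z$ with $\{0,\dots,b-2\}$, and put
\begin{align*}
P(v):=\sum_{i=1}^m(v_iu_i+n_{i,v_i})\in W\Z\cap[0,bX],\qquad v\in(\Z/(b-1)\Z)^m.
\end{align*}
Only $O(X/W)$ integers $n$ have $n+P(v)\in T_m$ for some $v$. So, for one of them, the set $V=\{v:n+P(v)\in T_m\}$ has density $\gg|T_m|W/X\geq e^{-O(m/\lambda)}$. By Lemma \ref{lem:rank}, there are $v,v'\in V$ and a set $B$ with $|B|\geq(1-\epsilon_0/2)m$ such that $v'-v\equiv\mathbf 1_B\pmod{b-1}$.

Put $x=n+P(v)$ and $y=n+P(v')$. Let $B'$ be the set of $i\in B$ with $v_i=b-2$. Then
\begin{align*}
y-x=\sum_{i\in B}(u_i+n_{i,v_i'}-n_{i,v_i})-\sum_{i\in B'}(b-1)u_i.
\end{align*}
For each $i\in B'$, in decreasing order, replace $y$ by the point in \eqref{eq:absorb}. This is possible because the sets $T_i$ are nested. The final $y$ lies in $A'$ and has the required form, with $U=\bigcup_{i\in B}U_i$.
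\end{proof}

Our last lemma is a standard hypercontractive bound. It plays a role similar to that of the level-$d$ inequality of Green and Sawhney \cite{GS}. Norms of periodic functions are taken with respect to the mean over a period.

\begin{lemma}[Moment Bound]\label{lem:moment}
For finitely many squarefree $r$, let $g_r$ be a real trigonometric polynomial on $\Z$ whose frequencies have denominator exactly $r$. For every integer $s\geq1$,
\begin{align*}
\Big\|\sum_rg_r\Big\|_{2s}^2\leq\sum_r(2s)^{\omega(r)}\|g_r\|_\infty^2.
\end{align*}
\end{lemma}

\begin{proof}
Rio's inequality \cite[Proposition 2.1]{Rio} states that
\begin{align*}
\|G_0+G_1\|_{2s}^2\leq\|G_0\|_{2s}^2+(2s-1)\|G_1\|_{2s}^2\quad\text{if }\E(G_1\mid G_0)=0.
\end{align*}
Fix a prime $p$, and apply this with $G_0=\sum_{p\nmid r}g_r$ and $G_1=\sum_{p\mid r}g_r$. Once the residue modulo $p$ is fixed, both sums are of the original type in the remaining primes. The result follows by induction on the number of primes.
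\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:general}]
We first find two sets $\cX,\cY\subset A$ with $\cY-\cX+1\subset\cC$, and then show that $\cY-\cX+1$ contains a prime.

Take $A_1$ from Lemma \ref{lem:avoid}. By pigeonholing, there is $A_2\subset A_1$ with $|A_2|\geq e^{-40\ell\lambda^2}|A_1|$ on which $h(y)=h$ and $y\bmod h$ are constant. Let $A_3$ be the set of $x\in A_2$ which, for every nonempty $B$, lie in a translate of $\Omega_B$ containing at least $e^{-2m}|\Omega_B|$ points of $A_2$. By Lemma \ref{lem:equi}(iii), $|A_2\setminus A_3|\leq3\cdot2^me^{-2m}X/W$. Since $\ell\lambda^2\sim m/\lambda$, Lemma \ref{lem:runs} applies to $A_3$. Let $x,y,B,U$ be as in its conclusion.

Take such a translate of $\Omega_B$ containing $x$. Among all rough $q$, and all sets $\cX$ obtained by intersecting this translate with $A_2$ and with a class modulo $q$, choose a pair maximizing $|\cX|q^{1-1/\lambda}$. Comparison with $q=1$ and Lemma \ref{lem:equi}(ii) give
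\begin{align*}
q\leq e^{3m\lambda},\qquad|\cX|\geq e^{-2m}|\Omega_B|/q\geq e^{-8m\lambda}|\Omega_B|.
\end{align*}
Put $R=e^{10\sqrt N}$, and let $\cR_1$ be the set of squarefree $r\leq R$ coprime to $Wq$. By maximality,
\begin{align}\label{eq:spread}
|\cX\cap(n+r\Z)|\leq r^{-1+1/\lambda}|\cX|\qquad(r\in\cR_1,\ n\in\Z).
\end{align}

Pick $x_0\in\cX$. Since $y\equiv x_0\pmod h$, Lemma \ref{lem:avoid} applies with $n_0=x_0-1$. It gives $y'\in A_0$ with $(y'-x_0+1,q)=1$. Let $\cY$ be the set in \eqref{eq:rich} for $y'$, $B$ and $q$, so that $|\cY|\geq e^{-8m\lambda}|\Omega_B|$.

Every element of $\cY-\cX$ differs from $y-x$ by an element of $\sum_{i\in B}(E_i-E_i)$ and two elements of $\Omega_B-\Omega_B$. So it has the form $\sum_{j\in U}(a_*+a_j)b^j$ with $|a_j|\leq2w+1$. Consequently
\begin{align*}
\cY-\cX+1\subset\cC\cap[X],
\end{align*}
and every element of this set is coprime to $Wq$.

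Let $\cR=\{r_0r:r_0\mid Wq,\ r\in\cR_1\}$. Since $|K_B|\geq(1-\epsilon_0)N$, the uniform measure on $\wt\Omega_B$ is admissible by Lemma \ref{lem:L1}. By Lemma \ref{lem:equi}(i), both $\cX$ and $\cY$ have at least $e^{-2\sqrt N}|\wt\Omega_B|$ elements. From now on $x$ and $y$ denote variables ranging over $\cX$ and $\cY$. Lemma \ref{lem:bilinear} and the multiplicativity of Ramanujan's sum give
\begin{align}\label{eq:count}
\E_{x,y}\Lambda'(y-x+1)=\frac{Wq}{\phi(Wq)}\Big(1+\E_y\sum_{r\in\cR_1,\ r>1}g_r(y)\Big)+O(e^{-3\sqrt N}),
\end{align}
where $g_r(n):=\frac{\mu(r)}{\phi(r)}\E_xc_r(n-x+1)$. By \eqref{eq:spread} and the identity $c_r(n)=\sum_{d\mid(r,n)}\mu(r/d)d$,
\begin{align*}
\|g_r\|_\infty\leq2^{\omega(r)}r^{1/\lambda}/\phi(r).
\end{align*}

Every $r>1$ in $\cR_1$ exceeds $\sqrt N$. For $\rho=N^{2^j/2}<R$ with $j\geq0$, let $G_\rho$ be the sum of the $g_r$ with $r\in\cR_1\cap(\rho,\rho^2]$. Put $s=\lceil8m\lambda^2/\log\rho\rceil$, so that $s\ll\sqrt N/\lambda$. Lemma \ref{lem:moment} and Rankin's trick give
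\begin{align*}
\|G_\rho\|_{2s}^2\leq\rho^{-2/\lambda}\bigg(\prod_{p>\sqrt N}\Big(1+\frac{8sp^{4/\lambda}}{(p-1)^2}\Big)-1\bigg)\ll\frac{\rho^{-2/\lambda}}{\lambda},
\end{align*}
since $\sum_{n>\sqrt N}n^{-2+4/\lambda}\ll N^{-1/2}$. The frequencies of $G_\rho^{2s}$ have denominators at most $\rho^{4s}\leq e^{32\sqrt N}R^4$, and these denominators are rough. By H\"older's inequality and Lemma \ref{lem:equi}(ii),
\begin{align*}
\E_y|G_\rho(y)|\leq(2e^{8m\lambda})^{1/2s}\|G_\rho\|_{2s}\ll\rho^{-1/(2\lambda)}\lambda^{-1/2}=\exp(-2^{j-2})\lambda^{-1/2}.
\end{align*}
Summing over $j$, we see that the bracket in \eqref{eq:count} is $1+O(\lambda^{-1/2})$. So the left side of \eqref{eq:count} is positive for large $N$, and some $x\in\cX$ and $y\in\cY$ satisfy $y-x+1\in\PC$. Hence $\delta(b^N)<\exp(-\sqrt N/(\log N)^5)$, as required.
\end{proof}

\begin{thebibliography}{BFLMR26}

\bibitem[ALWZ21]{ALWZ} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. (2) \textbf{194} (2021), 795--815.

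\bibitem[Bur25]{Bur} A. Burgin, \emph{S\'ark\"ozy's theorem for shifted primes with restricted digits}, arXiv:2510.13076.

\bibitem[BFLMR26]{BFLMR} A. Burgin, A. Fragkos, M. T. Lacey, D. Mena, and M. C. Reguera, \emph{Integer Cantor sets: arithmetic combinatorial properties}, arXiv:2602.15292.

\bibitem[Gre24]{Green} B. Green, \emph{On S\'ark\"ozy's theorem for shifted primes}, J. Amer. Math. Soc. \textbf{37} (2024), 1121--1201.

\bibitem[GS24]{GS} B. Green and M. Sawhney, \emph{New bounds for the Furstenberg--S\'ark\"ozy theorem}, arXiv:2411.17448.

\bibitem[HB85]{HB} D. R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat. Iberoamericana \textbf{1} (1985), 45--59.

\bibitem[Hua26]{Huang} C. Huang, \emph{Arithmetic progressions in primes with restricted digits}, arXiv:2612.23688.

\bibitem[HKP18]{HKP} H. Huang, O. Klurman, and C. Pohoata, \emph{On subsets of the hypercube with prescribed Hamming distances}, arXiv:1812.05989.

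\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[KM78]{KMF} T. Kamae and M. Mend\`es France, \emph{Van der Corput's difference theorem}, Israel J. Math. \textbf{31} (1978), 335--342.

\bibitem[LS25]{LS} J. Leng and M. Sawhney, \emph{Vinogradov's theorem for primes with restricted digits}, Int. Math. Res. Not. (2025), no. 3, rnae294.

\bibitem[Liu26]{Liu} B. Liu, \emph{Improved zero-free half-planes for the quasi-Riemann hypothesis}, arXiv:2610.12234.

\bibitem[Luc08]{Luc} J. Lucier, \emph{Difference sets and shifted primes}, Acta Math. Hungar. \textbf{120} (2008), 79--102.

\bibitem[May19]{May19} J. Maynard, \emph{Primes with restricted digits}, Invent. Math. \textbf{217} (2019), 127--218.

\bibitem[May22]{May22} J. Maynard, \emph{Primes and polynomials with restricted digits}, Int. Math. Res. Not. (2022), no. 14, 10626--10648.

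\bibitem[Mon94]{Mon} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, CBMS 84, Amer. Math. Soc., 1994.

\bibitem[Ope26]{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, \texttt{github.com/openai/math}.

\bibitem[Ran95]{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.

\bibitem[Rio09]{Rio} E. Rio, \emph{Moment inequalities for sums of dependent random variables under projective conditions}, J. Theoret. Probab. \textbf{22} (2009), 146--163.

\bibitem[RS08]{RS} I. Z. Ruzsa and T. Sanders, \emph{Difference sets and the primes}, Acta Arith. \textbf{131} (2008), 281--301.

\bibitem[S\'ar78]{Sar} A. S\'ark\"ozy, \emph{On difference sets of sequences of integers. III}, Acta Math. Acad. Sci. Hungar. \textbf{31} (1978), 355--386.

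\bibitem[Wan20]{Wang} R. Wang, \emph{On a theorem of S\'ark\"ozy for difference sets and shifted primes}, J. Number Theory \textbf{211} (2020), 220--234.

\end{thebibliography}
\end{document}
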